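\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\ex}{{\rm ex}}

\title{Hypergraph Zarankiewicz numbers via inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K(s_1,\ldots,s_r)$ be the complete $r$-partite $r$-uniform hypergraph
whose $i$th part has $s_i$ vertices. Mubayi proved that the Zarankiewicz
number of $K(s_1,\ldots,s_{r-1},t)$ is at least $n^{1-o(1)}$ times that of
$K(s_1,\ldots,s_{r-3},s_{r-2}s_{r-1},t)$. His proof uses the
Ruzsa--Szemer\'edi graphs that come from Behrend's progression-free sets. We
give a short proof from first principles, with no progression-free sets and
no induced matchings. It consists of one expectation and the fact that a
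nonzero real vector is not orthogonal to itself.
\end{abstract}

\section{Introduction}

Let $K=K(s_1,\ldots,s_r)$ be the $r$-uniform hypergraph ($r$-graph) with edge
set $S_1\times\cdots\times S_r$, where the $S_i$ are disjoint and $|S_i|=s_i$.
The Tur\'an number $\ex(n,K)$ is the largest size of an $r$-graph on $n$
vertices with no subgraph isomorphic to $K$. For the Zarankiewicz problem, we
view an $r$-partite $r$-graph with classes $X_1,\ldots,X_r$ as a set
$H\subset X_1\times\cdots\times X_r$. An \emph{ordered copy} of $K$ in $H$ is
a product $S_1\times\cdots\times S_r\subset H$ with $|S_i|=s_i$ for all $i$.
The Zarankiewicz number $z_r(n,K)$ is the largest size of such an $H$ with
$n$ vertices in each class and no ordered copy of $K$.

Put $s=s_1\cdots s_{r-1}$ and $t=s_r$. Erd\H os~\cite{E} showed that both
numbers are $O(n^{r-1/s})$, and Mubayi~\cite{M02} conjectured that this is
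sharp when $s_1\le\cdots\le s_r$. For graphs, sharpness was proved by Alon,
R\'onyai and Szab\'o~\cite{ARS} for $t>(s-1)!$. Bukh~\cite{Bukh} proved it for
$t>9^{s+o(s)}$, and for $t>3^{s+o(s)}$ in the Zarankiewicz case. For $r\ge3$,
Ma, Yuan and Zhang~\cite{MYZ} handled all sufficiently large $t$, and Pohoata
and Zakharov~\cite{PZ} handled $t>((r-1)(s-1))!$. Mubayi~\cite{M25} then found
the following inequality, which turns any Zarankiewicz construction for graphs
into one for hypergraphs.

\begin{theorem}[Mubayi~\cite{M25}]\label{main}
Let $r\ge3$ and $s_1,\ldots,s_{r-1},t\ge1$ be fixed integers, and put
$$K=K(s_1,\ldots,s_{r-1},t),\qquad
K'=K(s_1,\ldots,s_{r-3},s_{r-2}s_{r-1},t).$$
Then $z_r(n,K)\ge n^{1-o(1)}\,z_{r-1}(n,K')$ as $n\to\infty$.
\end{theorem}

Adjusting the $o(1)$ makes the inequality strict, as it is written
in~\cite{M25}, except when $K$ is a single edge and both sides vanish.

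As shown in~\cite{M25}, Theorem~\ref{main} and the graph constructions above
give $z_r(n,K)=n^{r-1/s-o(1)}$ for $t>3^{s+o(s)}$, and also
$z_3(n,K(2,2,7))=n^{11/4-o(1)}$. Chen, Liu, Yang and Ye~\cite{CLYY} have since
removed the $o(1)$ from the first of these results, and proved the sharp
Tur\'an bound for $t>9^{s+o(s)}$. They use a direct random algebraic
construction that needs $t$ to be large, whereas Theorem~\ref{main} applies
to all parameters.

The proof in~\cite{M25} starts from Behrend's sets with no 3-term
progression~\cite{B}, in the form of the Ruzsa--Szemer\'edi graph~\cite{RSz}
with $n^{2-o(1)}$ edges split into $n$ induced matchings. It sorts the
matchings by size and the vertices of one class by degree, substitutes a
matching for each vertex, and counts edges with Chebyshev's sum inequality.

We keep Mubayi's idea of replacing a vertex by pairs, but none of these tools
is needed. Our pairs $(a,b)$ are lattice points with a prescribed inner
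product, and $(a,b)$ replaces the vertex labeled $a+b$. If the inner product
is constant on $A'\times B'$, then differences in $A'$ are orthogonal to
differences in $B'$, so all $|A'||B'|$ sums are distinct. Labeling the
vertices at random takes care of the edge count.

The device of fixing the value of a quadratic form on a high-dimensional grid
is due to Behrend~\cite{B}. The closest constructions we know are those of
Alon, Moitra and Sudakov~\cite{AMS} and Alon and Shraibman~\cite{AS}, who get
induced matchings directly from the grid by restricting the distance between
$a$ and $b$; the latter paper also groups pairs by their midpoint. Gowers and
Janzer~\cite{GJ} use approximately prescribed inner products for a
generalized Ruzsa--Szemer\'edi problem.

\section{Proof}

Write $[m]=\{1,\ldots,m\}$, and let $a\cdot b$ be the usual inner product on
$\mathbb R^d$.

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}.}
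Let $H'\subset X_1\times\cdots\times X_{r-3}\times W\times Y$ have classes of
size $n$, no ordered copy of $K'$, and $z_{r-1}(n,K')$ edges. Write its edges
as $(x,w,y)$, where $x\in X_1\times\cdots\times X_{r-3}$ is absent if $r=3$.

Fix an integer $d\ge1$, let $n\ge2^d$, and put $m=\lfloor n^{1/d}/2\rfloor$,
so that $(2m)^d\le n$. Choose an injection $f:[2m]^d\to W$ and an integer
$c\in[dm^2]$, uniformly and independently at random. Let $A$ and $B$ be copies
of $[m]^d$, and define
$$H=\{(x,a,b,y):\ a\in A,\ b\in B,\ \ a\cdot b=c,\ \ (x,f(a+b),y)\in H'\}.$$
Add isolated vertices to $A$ and $B$ to bring them to size $n$.

Suppose that $H$ has an ordered copy of $K$, with parts $A'\subset A$ and
$B'\subset B$. Then $a\cdot b=c$ throughout $A'\times B'$, so for all
$a,a'\in A'$ and $b,b'\in B'$,
\begin{equation}\label{orth}
(a-a')\cdot(b'-b)=c-c-c+c=0.
\end{equation}
If $a+b=a'+b'$, then the vector $a-a'=b'-b$ is orthogonal to itself, so $a=a'$
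and $b=b'$. Hence $f(A'+B')$ has $s_{r-2}s_{r-1}$ elements. Together with the
other $r-2$ parts of the copy, it forms an ordered copy of $K'$ in $H'$, a
contradiction. Thus $|H|\le z_r(n,K)$ for every choice of $f$ and $c$.

For each of the $m^{2d}$ pairs $a,b\in[m]^d$ and each edge $(x,w,y)$ of $H'$,
the probability that $c=a\cdot b$ and $f(a+b)=w$ is $1/(dm^2n)$. Since
$m\ge n^{1/d}/4$, we get
\begin{equation}\label{count}
z_r(n,K)\ \ge\ \mathbb E|H|\ =\ \frac{m^{2d}}{dm^2n}\,|H'|
\ \ge\ \frac{n^{1-2/d}}{d\,16^d}\,z_{r-1}(n,K').
\end{equation}
As $d$ can be taken arbitrarily large, the theorem follows. \qed

\bigskip
\noindent{\bf Remarks.}

\begin{itemize}

\item Taking $d=\lceil\sqrt{\log n}\,\rceil$ in (\ref{count}) gives the factor
$ne^{-O(\sqrt{\log n})}$, with an absolute implied constant. This is the same
form of error that Behrend's sets give in~\cite{M25}.

\item In the graph $\{(a,b):a\cdot b=c\}$, the edges with a given sum need not
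form an induced matching. For example, with $c=8$, $a=b'=(2,2)$ and
$a'=b=(3,1)$, the edges $ab$ and $a'b'$ have the same sum and are joined by
the edge $ab'$. Identity (\ref{orth}) uses all four edges of a 4-cycle, and a
copy of $K$ supplies them. Proper edge colorings in which only the 4-cycles
must be rainbow were studied by Gy\'arf\'as and S\'ark\"ozy~\cite{GS}.

\item Mubayi~\cite{M25} asked for an extension to the Tur\'an problem. We do
not have a Tur\'an analog of Theorem~\ref{main}, but its application to norm
graphs does carry over: \emph{if $s=s_1\cdots s_{r-1}\ge3$ and $t>(s-1)!$, then
$\ex(n,K)=n^{r-1/s-o(1)}$.} In particular, $\ex(n,K(2,2,7))=n^{11/4-o(1)}$.

To prove the lower bound, take a prime $p\in[n^{1/s}/2,n^{1/s}]$. Write the
group $\Gamma=\mathbb F_{p^{s-1}}\times\mathbb F_p^*\cong
\mathbb Z_p^{s-1}\times\mathbb Z_{p-1}$ additively, and let
$Q=\{(x,N(x)):x\ne0\}$, where $N$ is the norm to $\mathbb F_p$. Then
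$|Q|\ge|\Gamma|/p$. By~\cite{ARS}, the graph joining distinct $u,v\in\Gamma$
when $u+v\in Q$ has no $K(s,t)$. So for large $p$, the set $Q$ contains no
$U+V$ with $|U|=s$ and $|V|=t$, since $U+h$ and $V-h$ are disjoint for some
$h\in\Gamma$.

Fix $d$, and put $D=sd$ and $m=\lfloor(p-1)^{1/d}/r\rfloor$. Reading each
block of $d$ coordinates as digits in base $rm$ gives a homomorphism
$\psi:\mathbb Z^D\to\Gamma$ that is injective on $[rm]^D$. Choose $g\in\Gamma$
and $c_{ij}\in[Dm^2]$, for $1\le i<j\le r$, uniformly and independently. On
$r$ copies of $[m]^D$, which have at most $n$ vertices in total, let
$(a_1,\ldots,a_r)$ be an edge if
$$a_i\cdot a_j=c_{ij}\ \text{ for all } i<j
\qquad\text{and}\qquad g+\psi(a_1+\cdots+a_r)\in Q.$$
The expected number of edges is at least
$m^{rD}p^{-1}(Dm^2)^{-\binom r2}=\Omega(n^{r-1/s-r^2/d})$. The parts
$S_1,\ldots,S_r$ of any copy of $K$ lie in the $r$ classes, one in each, in
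some order. As in (\ref{orth}), differences within distinct parts are
orthogonal, so $|S_1+\cdots+S_{r-1}|=s$. Then $U=g+\psi(S_1+\cdots+S_{r-1})$
and $V=\psi(S_r)$ have sizes $s$ and $t$ and satisfy $U+V\subset Q$, which is
impossible. Taking $d$ arbitrarily large completes the proof.

\end{itemize}

\end{document}
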